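\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[hcentering,hscale=0.73,vscale=0.75]{geometry}

\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Sym}[1]{\mathrm{S}_{#1}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Pol}{P}

\begin{document}

\title{Groups with Finitely Many Core Points}
\author{Claude}
\date{Autonomous unpublished manuscript}
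\subjclass[2020]{Primary 20C10; Secondary 20B15, 52B20, 90C10}
\keywords{Orbit polytope, core point, QI-group, primitive group, hollow polytope}

\begin{abstract}
An integral vector is a \emph{core point} for a finite group of integer
matrices if the convex hull of its orbit has no integral points besides
its vertices. Ladisch and Sch\"urmann showed that QI-groups have finitely
many core points up to normalizer equivalence, and conjectured that no
other transitive permutation group does. We prove this conjecture. We also
prove the conjecture of Herr, Rehn and Sch\"urmann that a transitive group
has finitely many core points up to translation only if it is
$2$-homogeneous. The finiteness theorem is extended to all finite matrix
groups that are rationally irreducible modulo their fixed space. Finally,
we determine which intransitive permutation groups without orbits of
length two have finitely many core points up to translation.
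\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite subgroup of $\GL(d,\Z)$, and write $\Pol(G,z)$ for the
convex hull of the orbit of $z\in\Z^d$. If $\Pol(G,z)\cap\Z^d=Gz$, then $z$
is a \emph{core point} for $G$. Every $G$-invariant convex set with an
integral point contains a core point. A short list of core points can
therefore replace $\Z^d$ in a symmetric integer optimization problem
\cite{BHJ,HRS13}, and one would like to know which groups have such a list.

The question has been studied for two equivalence relations. Points $z$
and $z+b$ are \emph{translation equivalent} if $b$ is an integral vector
fixed by $G$. Points $z$ and $Sz+b$ are \emph{normalizer equivalent} if, in
addition, $S\in\GL(d,\Z)$ normalizes $G$.

Suppose that $G\leq\Sym{d}$ permutes the coordinates transitively, and let
$\one$ be the all ones vector. Herr, Rehn and Sch\"urmann~\cite{HRS15}
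proved that there are finitely many core points up to translation when $G$
is $2$-homogeneous, that is, transitive on $2$-subsets. They conjectured
the converse \cite[Conjecture~21]{HRS15}, and verified it for imprimitive
groups, for groups with an irrational invariant subspace, and by computer
for $d\leq127$. Following Dixon~\cite{Dixon}, a transitive group is a
\emph{QI-group} if $\one^\perp\cap\Q^d$ is a simple $\Q G$-module. The main
theorem of Ladisch and Sch\"urmann \cite[Theorem~5.1]{LS} says that a
QI-group has finitely many core points up to normalizer equivalence. They
conjectured the converse \cite[Conjecture~5.12]{LS}, and also that their
theorem has a version for finite matrix groups \cite[Section~5]{LS}. As far
as we know, all three conjectures have remained open.

In this paper we prove them. Theorem~\ref{t:trans} states that
\emph{a transitive permutation group has finitely many core points up to
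normalizer equivalence if and only if it is a QI-group}. For every other
transitive group we find an arithmetic progression of core points whose
orbit polytopes have unbounded volume. So these polytopes fall into
infinitely many classes even under arbitrary affine unimodular maps. The
conjecture of Herr, Rehn and Sch\"urmann follows in
Corollary~\ref{c:hrs}. The difficult groups are the primitive ones. For
these we show that if a natural lifting construction fails, then it
produces a block of imprimitivity or two integral vectors with inner
product $1/d$.

Theorem~\ref{t:matrix} applies to every finite matrix group. Together with
Corollary~\ref{c:matrix}, it shows that, apart from finitely many classes,
the orbit polytope of a core point projects equivariantly onto a polytope
of smaller dimension without interior lattice points. No such projection
exists if the group is rationally irreducible modulo its fixed space. This
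gives the conjectured extension of \cite[Theorem~5.1]{LS}, with an explicit
volume bound that depends only on the dimension.

Intransitive permutation groups are named as an open problem in
\cite[Section~1]{HRS15}. In Theorem~\ref{t:intrans} we give necessary and
sufficient conditions for finiteness in terms of set stabilizers. We assume
there that no orbit has length two and, for normalizer equivalence, that
different orbits have no nontrivial constituent in common. Examples show
that the criteria fail without these assumptions.

Section~\ref{s:vol} relates equivalence to volume. Section~\ref{s:matrix}
treats matrix groups, Section~\ref{s:trans} transitive groups, and
Section~\ref{s:intrans} intransitive groups.

\section{Equivalence and volume}\label{s:vol}

Let $\Lambda$ be a full lattice in a real vector space $V$ of
dimension~$d$, and let $G\leq\GL(\Lambda)$ be finite. Core points and the
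two equivalence relations are defined as above, with $\Lambda$ in place of
$\Z^d$. If the matrix $S$ can be chosen to commute with $G$, we speak of
\emph{centralizer equivalence}. All three relations preserve core points
\cite[Lemma~2.4]{LS}. A subspace is \emph{rational} if it is spanned by
lattice vectors. For $H\leq G$, the element $e_H=|H|^{-1}\sum_{h\in H}h$
projects $V$ onto the fixed space $\Fix(H)$.

For $z\in\Lambda$, let $V_z$ be the span of the vectors $gz-z$ with $g\in
G$. This is a rational invariant subspace of $\ker e_G$. Put
$L_z=\Lambda\cap V_z$. We write $\Vol(G,z)$ for the volume of $\Pol(G,z)$
in its affine hull, normalized so that a unimodular simplex of $L_z$ has
volume~$1$. If $k=\dim V_z$, then any $k$ of the vectors $gz-z$ are edges of
a possibly degenerate simplex in $\Pol(G,z)$. With determinants taken in a
basis of $L_z$, we thus have
\begin{equation}\label{e:det}
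 |\det(g_1z-z,\dots,g_kz-z)|\leq\Vol(G,z).
\end{equation}

The next result is an equivariant form of the fact that there are finitely
many lattice polytopes of given dimension and bounded volume~\cite{LZ}.

\begin{prop}\label{p:vol}
For a set $X\subseteq\Lambda$, the following are equivalent:
\begin{enumerate}
\item $X$ meets finitely many centralizer equivalence classes.
\item $X$ meets finitely many normalizer equivalence classes.
\item $\Vol(G,z)$ is bounded for $z\in X$.
\end{enumerate}
\end{prop}

\begin{proof}
Clearly (1) implies (2). If $S$ normalizes $G$ and $b$ is fixed, then
$x\mapsto Sx+b$ maps $\Pol(G,z)$ onto $\Pol(G,Sz+b)$, so (2) implies (3).

Assume (3), and put $n=|G|$ and $F=\Lambda\cap\Fix(G)$. We are free to
translate points of $X$ by elements of $F$ and to split $X$ into finitely
many parts. Since $ne_G\Lambda\subseteq F$, we may assume that $e_Gz$ is the
same for all $z\in X$.

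For each $z$, choose a basis of $V_z$ among the vectors $gz-z$.
By~\eqref{e:det}, it generates a sublattice of bounded index in $L_z$. By
Cramer's rule, the coordinates of each $gz-z$ in this basis are quotients
of bounded integers. So we may assume that $\dim V_z$, the set of
coordinate vectors of $L_z$, and the coordinate vector of $gz-z$ for each
$g$ do not depend on $z\in X$. Fix $z_0\in X$. We obtain isomorphisms
\[
 \varphi_z\colon L_z\to L_{z_0}
 \quad\text{with}\quad \varphi_z(gz-z)=gz_0-z_0\quad(g\in G).
\]
They commute with $G$, because $h(gz-z)=(hgz-z)-(hz-z)$. Averaging over $g$
shows that the linear extension of $\varphi_z$ sends $z-e_Gz$ to
$z_0-e_Gz_0$.

Let $L=\Lambda\cap\ker e_G$. As $L/L_z$ is torsion-free, there is a
$\Z$-linear retraction $p\colon L\to L_z$. The map $\sum_g gpg^{-1}$
commutes with $G$ and is multiplication by $n$ on $L_z$. Its kernel $L_z'$
therefore satisfies $nL\subseteq L_z\oplus L_z'$. Since $n\Lambda\subseteq
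F\oplus L$, we get
\[
 n^2\Lambda\subseteq\Gamma_z\subseteq\Lambda,
 \quad\text{where}\quad\Gamma_z=F\oplus L_z\oplus L_z'.
\]
By the Jordan--Zassenhaus theorem \cite[Theorem~26.4]{Reiner}, there are
finitely many isomorphism types of $\Z G$-lattices of rank at most $d$. So
we may assume that there are $\Z G$-isomorphisms $\psi_z\colon L_z'\to
L_{z_0}'$. Then $S_z=\mathrm{id}\oplus\varphi_z\oplus\psi_z$ extends to an
element of $\GL(V)$ which commutes with $G$ and sends $z$ to $z_0$. The
lattice $S_z\Lambda$ lies between $\Gamma_{z_0}$ and $n^{-2}\Gamma_{z_0}$,
which leaves finitely many possibilities. If $S_z\Lambda=S_y\Lambda$, then
$S_y^{-1}S_z\in\GL(\Lambda)$ commutes with $G$ and maps $z$ to $y$. This
proves~(1).
\end{proof}

We will detect large volume by the following estimate.

\begin{lemm}\label{l:large}
Let $a=\sum_g a_gg\in\Q G$ with $\sum_g a_g=0$, and let $z\in\Lambda$. If
$az=tw$ with $t\in\Q$ and $0\neq w\in\Lambda$, then
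$|t|\leq\Vol(G,z)\sum_g|a_g|$.
\end{lemm}

\begin{proof}
We may assume $t\neq0$. From $tw=\sum_g a_g(gz-z)$ we see that $w\in L_z$.
Extend $w$ to a basis of $V_z$ by vectors $v_2,\dots,v_k$ of the form
$gz-z$. Then
\[
 |t|\leq|\det(tw,v_2,\dots,v_k)|\leq\sum_g|a_g|\,|\det(gz-z,v_2,\dots,v_k)|,
\]
and \eqref{e:det} applies.
\end{proof}

Fix a $G$-invariant Euclidean norm. A point of $\Pol(G,z)$ outside $Gz$ is
strictly shorter than $z$. Hence, as in \cite[Section~2]{LS}, a shortest
lattice point of a $G$-invariant convex set is a core point. Core points
can also be lifted from quotients, in the following variant of the
projection method of \cite[Section~5]{HRS15}.

\begin{lemm}\label{l:lift}
Let $W$ be a rational invariant subspace and $\pi\colon V\to V/W$ the
projection. Suppose that $z\in\Lambda$, that $x=\pi z$ is a core point for
$G$ and $\pi\Lambda$, and that $z$ is a core point for the stabilizer $G_x$.
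Then $z$ is a core point for $G$.
\end{lemm}

\begin{proof}
Let $y\in\Pol(G,z)\cap\Lambda$. Then $\pi y\in Gx$, and after applying an
element of $G$ we may assume $\pi y=x$. Write $y$ as a convex combination
$\sum_g\lambda_g gz$. Then $x=\sum_g\lambda_g gx$. Since $x$ is a vertex of
$\Pol(G,x)$, only elements of $G_x$ occur. Thus
$y\in\Pol(G_x,z)\cap\Lambda=G_xz$.
\end{proof}

\section{Finiteness for matrix groups}\label{s:matrix}

We keep the notation of Section~\ref{s:vol}. A lattice polytope of positive
dimension is \emph{hollow} if its relative interior contains no lattice
point.

\begin{thm}\label{t:matrix}
Let $z$ be a core point for $G$ with $k=\dim V_z\geq1$.
\begin{enumerate}
\item[(a)] If $V_z\cap\Q\Lambda$ is a simple $\Q G$-module, then
$\Vol(G,z)\leq k!\,\binom{k+1}{2}^k$.
\item[(b)] There is a constant $M$, depending only on $d$, with the
following property. If $\Vol(G,z)>M$, then there is a rational invariant
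subspace $0\neq W\subsetneq V_z$ such that the image of $\Pol(G,z)$ in
$V/W$ is hollow with respect to the image of $\Lambda$.
\end{enumerate}
\end{thm}

Part (b) is an equivariant version of a theorem of Nill and
Ziegler~\cite{NZ}. Like theirs, our proof uses a result of Pikhurko
\cite[Theorem~4]{Pik}, which we need in the following form. It is not used
for (a).

\begin{thm}[Pikhurko]\label{t:pik}
For each $d$ there is $\eta_d\in(0,1)$ such that every lattice polytope $Q$
of dimension between $1$ and $d$ that is not hollow contains a lattice
point $q$ with $q\in(1-\eta_d)Q+\eta_dq'$ for all $q'\in Q$.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{t:matrix}]
Put $P=\Pol(G,z)$ and $b=e_Gz$. Let $\vol$ be the Lebesgue measure on $V_z$
for which $L_z$ has covolume~$1$, so that $\Vol(G,z)=k!\vol(P)$. The only
fixed point in the affine hull of $P$ is $b$, so $b$ is the centroid of
$P$. Minkowski's inequality for the centroid gives $b-P\subseteq k(P-b)$,
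and hence
\begin{equation}\label{e:centroid}
 P-P\subseteq(k+1)(P-b).
\end{equation}

In this proof we measure lengths in $V_z$ by the $G$-invariant norm with
unit ball $P-P$. Let $v$ be a shortest nonzero vector of $L_z$, of length
$\lambda$. Minkowski's convex body theorem gives
$\lambda^k\vol(P-P)\leq2^k$, and the Brunn--Minkowski inequality gives
$\vol(P-P)\geq2^k\vol(P)$. Therefore $\Vol(G,z)\leq k!\,\lambda^{-k}$.

Let $W$ be the span of $Gv$. It is rational and invariant, and it has a
basis of lattice vectors of length $\lambda$. By rounding coordinates,
every point of $W$ is within distance $k\lambda/2$ of $L_z\cap W$. Let
$\pi\colon V\to V/W$ be the projection.

Suppose that, for some $\eta\in(0,1]$, there is a point $p\in(1-\eta)P+\eta
b$ with $\pi p\in\pi\Lambda$. Then $p+\eta(P-b)\subseteq P$.
By~\eqref{e:centroid}, the ball of radius $\eta/(k+1)$ about $p$ lies in
$P$. The affine space $p+W$ contains a lattice point, and hence one within
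distance $k\lambda/2$ of $p$. As $P$ is hollow, we must have
$k\lambda/2\geq\eta/(k+1)$. Thus
\begin{equation}\label{e:bound}
 \Vol(G,z)\leq k!\,\tbinom{k+1}{2}^k\eta^{-k}.
\end{equation}

If $W=V_z$, we can take $p=b$ and $\eta=1$, because $\pi b=\pi z$. This is
always the case in (a). If $W\neq V_z$ and $\pi P$ is not hollow, then
Theorem~\ref{t:pik} with $q'=\pi b$ provides $p$ for $\eta=\eta_d$. So (b)
holds with $M=d!\,\binom{d+1}{2}^d\eta_d^{-d}$.
\end{proof}

\begin{cor}\label{c:matrix}
For every finite group $G\leq\GL(\Lambda)$, the core points without a
hollow projection as in Theorem~\ref{t:matrix}(b) form finitely many
centralizer equivalence classes. If $\Q\Lambda/(\Q\Lambda\cap\Fix(G))$ is a
simple $\Q G$-module, then $G$ has only finitely many core points up to
centralizer equivalence.
\end{cor}

\begin{proof}
The fixed lattice points form one class. For the others, combine
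Theorem~\ref{t:matrix} with Proposition~\ref{p:vol}. In the second
statement, $V_z=\ker e_G$ whenever $z$ is not fixed, so (a) applies.
\end{proof}

\begin{example}\label{ex:matrix}
The second statement has no converse for general matrix groups, even when
$\Lambda$ is generated by one orbit. Let $r,s\geq2$, and let
$G=\Sym{r}\times\Sym{s}$ act on the lattice of pairs
$(x,y)\in\Z^r\times\Z^s$ with $\sum x_i=\sum y_j$. If $(x,y)$ is a core
point, then $x$ and $y$ are core points for the two factors. So the entries
of each differ by at most~$1$ \cite{BHJ}, and the orbit of $(x,y)$ is
determined by the common sum. This sum can be reduced modulo $rs$ by a
translation. Hence there are finitely many core points up to translation,
although the quotient by the fixed space is rationally reducible.
\end{example}

\section{Transitive groups}\label{s:trans}

In this section $G\leq\Sym{d}$ is transitive, $d\geq2$ and $\Lambda=\Z^d$.
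We write $\delta_i$ for the standard basis vectors, $\Delta$ for their
convex hull, and $\one_A$ for the indicator vector of a set $A$ of
coordinates. Recall that a nonempty set $A$ is a \emph{block} if each $gA$
is equal to $A$ or disjoint from it. The group is \emph{primitive} if every
block has $1$ or $d$ elements. QI-groups are primitive, since the indicator
vectors of the images of a block span a rational invariant subspace.

\begin{thm}\label{t:trans}
A transitive group $G\leq\Sym{d}$ has finitely many core points up to
normalizer equivalence if and only if it is a QI-group. If it is not a
QI-group, then there are $z,w\in\Z^d$, with coordinate sums $1$ and $0$,
such that $z+mw$ is a core point for all integers $m\geq0$ and
$\Vol(G,z+mw)\to\infty$ as $m\to\infty$.
\end{thm}

The plan for primitive groups is as follows. We split $\one^\perp$ into two
rational invariant subspaces, project $\Delta$ along one of them, and pick
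a core point $x$ in the image. If $G_x$ fixes a nonzero vector in the
kernel, then $x$ lifts to a whole line of core points. We show that this
happens for at least one of the two projections.

The first lemma is a standard use of derangements; compare
\cite[Lemma~6]{Dixon}.

\begin{lemm}\label{l:split}
If $G$ is not a QI-group, then $\one^\perp$ is the orthogonal sum of two
nonzero rational invariant subspaces $U$ and $W$, such that the orthogonal
projections onto $U$ and $W$ are given by elements of $\Q G$.
\end{lemm}

\begin{proof}
Suppose that $\one^\perp\cap\Q^d$ is the sum of $k$ copies of one simple
module, with character $\theta$. By Jordan's theorem, some $g\in G$ fixes no
coordinate. Then $k\theta(g)=-1$. As $\theta(g)$ is an integer, we get
$k=1$, contrary to the hypothesis. So there are at least two homogeneous
components. Let $U$ be spanned by one of them and $W$ by the others.
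Different homogeneous components are orthogonal, and the projections onto
them are given by central idempotents of $\Q G$.
\end{proof}

The next lemma is the main step.

\begin{lemm}\label{l:key}
Let $G$ be primitive, let $0\neq W\subseteq\one^\perp$ be a rational
invariant subspace, and let $\pi$ be the orthogonal projection onto
$W^\perp$. Suppose that $x\in\pi\Delta\cap\pi\Z^d$ and that $G_x$ fixes no
nonzero vector of $W$. Then $x=\frac1d\one$.
\end{lemm}

\begin{proof}
Put $H=G_x$. The projection onto $W$ of an $H$-fixed vector is again
$H$-fixed, and so it is zero. Thus $\Fix(H)\subseteq W^\perp$. Write $x=\pi
u$ with $u\in\Delta$. Then
\[
 x=e_Hx=\pi(e_Hu)=e_Hu\in\Delta.
\]
So the entries of $x$ are nonnegative, have sum $1$, and are constant on
the orbits of $H$.

Now write $x=\pi y$ with $y\in\Z^d$. If $A$ is an orbit of $H$, then
$\one_A\in W^\perp$, and hence $\one_{gA}\in W^\perp$ for all $g\in G$. It
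follows that
\begin{equation}\label{e:integral}
 \langle x,\one_{gA}\rangle=\langle y,\one_{gA}\rangle\in\Z.
\end{equation}
Taking $g=1$, we see that $x$ has sum $1$ on one orbit $A$ and vanishes on
the others. Thus $x=\one_A/|A|$. For this orbit, \eqref{e:integral} says
that $|A\cap gA|/|A|$ is an integer for all $g\in G$. So $A$ is a block. If
$|A|=1$, then $W^\perp$ contains every $\delta_i$, which contradicts
$W\neq0$. Hence $|A|=d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:trans}]
Finiteness for QI-groups is \cite[Theorem~5.1]{LS}, and also a case of
Corollary~\ref{c:matrix}. Let $G$ not be a QI-group. By
Proposition~\ref{p:vol}, it suffices to construct $z$ and $w$.

\emph{Primitive groups.} Take $U$ and $W$ from Lemma~\ref{l:split}. They
cannot both contain a vector of $\Z^d-\frac1d\one$. Indeed, two integral
vectors $y\in\frac1d\one+U$ and $y'\in\frac1d\one+W$ would have inner
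product
\[
 \langle y,y'\rangle=\langle\tfrac1d\one,\tfrac1d\one\rangle=\tfrac1d\notin\Z.
\]
Interchanging $U$ and $W$ if necessary, we may assume that $\frac1d\one+W$
contains no integral vector.

Let $\pi$ be the orthogonal projection onto $W^\perp$, which we identify
with $\R^d/W$. Then $\frac1d\one$ is not in the lattice $\pi\Z^d$. Let $x$
be a shortest point of $\pi\Delta\cap\pi\Z^d$, a set which contains
$\pi\delta_1$. This is a core point for $G$ and $\pi\Z^d$. By
Lemma~\ref{l:key}, the group $H=G_x$ fixes a nonzero vector of $W$. So
$W\cap\Fix(H)$ is a nonzero rational subspace.

Let $z$ be a shortest integral vector with $\pi z=x$. It has coordinate
sum~$1$ and is a core point for $H$. Let $f\in\Q G$ give the projection
onto $W$, and put $a=fe_H$. Since $a\one=0$, the coefficients of $a$ have
sum zero. The vector $az$ is rational and lies in $W\cap\Fix(H)$. We can
therefore choose a nonzero integral $w\in W\cap\Fix(H)$ with $az=tw$ for
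some $t\in\Q$.

For each $m\in\Z$, the point $z+mw$ is a core point for $H$, because $H$
fixes $w$. It projects to $x$, so it is a core point for $G$ by
Lemma~\ref{l:lift}. Finally, $a(z+mw)=(t+m)w$, and Lemma~\ref{l:large}
shows that the volumes tend to infinity.

\emph{Imprimitive groups.} Here we use the core points of
\cite[Theorem~30]{HRS15}, and include the short verification. Fix a system
of blocks of size $s$, where $1<s<d$, and let $B_i$ be the block containing
$i$. For $m\geq0$, the orbit polytope of $\delta_1+m\one_{B_1}$ consists of
the points $y$ with
\[
 y_i=u_i+m\sum_{j\in B_i}u_j,\qquad u\in\Delta.
\]
Suppose that $y$ is integral and not in the orbit. Then $0\leq u_i<1$ for
all $i$. For $i,j$ in one block, $y_i-y_j=u_i-u_j$ is an integer, and so it
is zero. Hence $s$ divides $\sum_iy_i=1+ms$, which is absurd. Thus
$\delta_1+m\one_{B_1}$ is a core point.

Put $z=\delta_1$ and $w=\frac ds\one_{B_1}-\one$. Then $z+mw$ is a translate
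of one of these core points. Let $H$ be the stabilizer of $B_1$ and
$a=e_H-e_G$. As $H$ is transitive on $B_1$, we have
$a(z+mw)=(\frac1d+m)w$. Again Lemma~\ref{l:large} applies.
\end{proof}

\begin{cor}\label{c:hrs}
A transitive permutation group has finitely many core points up to
translation if and only if it is $2$-homogeneous.
\end{cor}

\begin{proof}
The ``if'' part is \cite[Corollary~10]{HRS15}. For the converse,
Theorem~\ref{t:trans} leaves only QI-groups to consider. A transitive group
is $2$-homogeneous exactly when $\one^\perp$ is irreducible over $\R$
\cite[Lemma~2]{Cameron}. So a QI-group that is not $2$-homogeneous has a
proper nonzero invariant subspace of $\one^\perp$, and this subspace
contains no nonzero rational vector. By \cite[Theorem~32]{HRS15}, a
transitive group with such a subspace has infinitely many core points up to
translation.
\end{proof}

\section{Intransitive groups}\label{s:intrans}

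Now let $G$ be a permutation group on a set $\Omega$ of $d$ coordinates,
with orbits $\Omega_1,\dots,\Omega_r$. Fixed coordinates play no role and
may be deleted. Let $V_j\subseteq\R^{\Omega_j}$ be the space of vectors with
sum zero, and let $G_A$ denote the setwise stabilizer of
$A\subseteq\Omega$. We consider the following condition.
\begin{itemize}
\item[(S)] For all $j$ and all $A\subseteq\Omega\setminus\Omega_j$, the group
$G_A$ induces a QI-group on $\Omega_j$, and every $G_A$-invariant subspace
of $V_j$ is $G$-invariant.
\end{itemize}

\begin{thm}\label{t:intrans}
Suppose that all orbits of $G$ have length at least $3$.
\begin{enumerate}
\item[(a)] There are finitely many core points up to translation if and
only if $G_A$ is $2$-homogeneous on $\Omega_j$ for all $j$ and all
$A\subseteq\Omega\setminus\Omega_j$.
\item[(b)] Assume that $G$ is transitive on $\Omega_i\times\Omega_j$ whenever
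$i\neq j$. Then there are finitely many core points up to normalizer
equivalence if and only if \textup{(S)} holds.
\end{enumerate}
\end{thm}

The assumption in (b) says that the permutation characters of different
orbits share only the trivial constituent. We need the following facts from
\cite[Lemmas~5.2, 5.4, 5.5 and~5.7]{LS}.

\begin{lemm}[Ladisch and Sch\"urmann]\label{l:qi}
Let $K\leq\Sym{n}$ be a QI-group and $C$ its centralizer in $\GL(n,\Z)$.
Then $\one^\perp$ is the sum of pairwise non-isomorphic irreducible $\R
K$-modules $W_\alpha$. Write $v_\alpha$ for the projection of $v$ onto
$W_\alpha$.
\begin{enumerate}
\item A rational matrix $c$ commuting with $K$ maps $W_\alpha$ into itself
and multiplies all lengths in it by one factor $\rho_\alpha(c)$.
\item The vectors $(\log\rho_\alpha(c))_\alpha$ with $c\in C$ form a full
lattice in the hyperplane of vectors with sum zero.
\item If $v\in\Q^n\setminus\R\one$, then all $v_\alpha$ are nonzero. There is
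a constant $D$ such that for each such $v$ some $c\in C$ satisfies
$\norm{(cv)_\alpha}\leq D\norm{(cv)_\beta}$ for all $\alpha,\beta$.
\end{enumerate}
\end{lemm}

We also need to know that certain invariant convex sets are large.

\begin{lemm}\label{l:ball}
Let a finite group $H$ act orthogonally on $E=W_1\oplus\dots\oplus W_s$,
where the $W_\alpha$ are nontrivial, irreducible and pairwise
non-isomorphic. Let $F\subseteq E$ be compact, convex and $H$-invariant, and
let $q\in F-F$. Then $F$ contains the ball about $0$ of radius
$\min_\alpha\norm{q_\alpha}/(|H|\sqrt{\dim E})$.
\end{lemm}

\begin{proof}
The symmetric operator $|H|^{-1}\sum_h(hq)(hq)^t$ commutes with $H$. So it
preserves each $W_\alpha$ and acts there as a scalar. Taking traces shows
that this scalar is $\norm{q_\alpha}^2/\dim W_\alpha$. Hence for every unit
vector $\ell\in E$ there is $h\in H$ with $|\langle\ell,hq\rangle|\geq
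R$, where $R=\min_\alpha\norm{q_\alpha}/\sqrt{\dim E}$. The convex set $F-F$
contains all $\pm hq$, and so it contains the ball of radius $R$. For $u\in
F$ we have $-u=\sum_{h\neq1}hu$, as $H$ has no nonzero fixed vector.
Therefore $F-F\subseteq|H|\,F$.
\end{proof}

The next proof uses the stabilizer of the set of odd entries of a vector.
This subgroup also appears in a test for core points in
\cite[Section~4]{HRS15}.

\begin{lemm}\label{l:suff}
Suppose that all orbits have length at least $3$ and that \textup{(S)}
holds. Then there are finitely many core points up to centralizer
equivalence. If all $V_j$ are irreducible, there are finitely many up to
translation.
\end{lemm}

\begin{proof}
Suppose that $z_1,z_2,\dots$ are pairwise inequivalent core points. By (S)
with $A=\emptyset$, the group $G$ induces a QI-group on each orbit. Applying
block diagonal matrices from the centralizer, we arrange by
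Lemma~\ref{l:qi}(3) that, for each $j$, the projections of $z_m$ onto the
irreducible summands of $V_j$ agree in length up to a bounded factor. This
step is omitted if all $V_j$ are irreducible. After translating and passing
to a subsequence, the sum of $z_m$ over each orbit is independent of $m$.

Passing to a further subsequence, we find a nonempty set $J$ of indices
with two properties. First, the restriction of $z_m$ to
$\Sigma=\bigcup_{j\notin J}\Omega_j$ is a constant vector $u$. Second, if
$v_m$ is the projection of $z_m$ onto $E=\bigoplus_{j\in J}V_j$, then
$\norm{(v_m)_\alpha}\to\infty$ for every irreducible summand $W_\alpha$ of
every $V_j$ with $j\in J$. The set $\Sigma$ may be empty.

\emph{Step 1.} Consider the integral vectors $y=au$, where $a$ is a convex
combination of elements of $G$ that is invertible on $\R^\Omega$. Choose a
shortest one, and let $A\subseteq\Sigma$ be the set of its odd entries. If
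$g\in G_A$ has odd order, then $(1+g)/2$ is invertible and $(y+gy)/2$ is
integral. Minimality forces $gy=y$. So $y$ is fixed by the subgroup $K$
generated by the elements of odd order in $G_A$.

Let $j\in J$. By (S), the group $G_A$ is primitive on $\Omega_j$, so its
normal subgroup $K$ acts there transitively or trivially. Now $G_A/K$ is a
$2$-group, and a $2$-group has no primitive action of degree at least~$3$.
Hence $K$ is transitive on $\Omega_j$. It follows that $(1-e_K)az_m=av_m$.

\emph{Step 2.} Choose a core point $x$ in $\Pol(G,y)$, and write $x=by$ with
a convex combination $b=\sum_g\beta_gg$. Replacing $x$ by another point of
its orbit, we may assume $\beta_1>0$. Let $F_m$ be the set of points of
$\Pol(G,z_m)$ that restrict to $x$ on $\Sigma$. The element
$b'=b-\beta_1(1-e_K)$ is also a convex combination, and $b'y=x$. So $F_m$
contains $baz_m$ and $b'az_m$, whose difference is
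\[
 q_m=\beta_1av_m.
\]
Since $a$ is invertible and preserves each $W_\alpha$, we have
$\norm{(q_m)_\alpha}\to\infty$ for all $\alpha$.

\emph{Step 3.} Let $B\subseteq\Sigma$ be the set of odd entries of $x$, and
put $H=G_B$. For $h\in H$ the midpoint $(x+hx)/2$ is integral. As $x$ is a
core point, $hx=x$. Thus $F_m$ is $H$-invariant.

By (S), the $W_\alpha$ are nontrivial irreducible $\R H$-modules. Those in
one $V_j$ are pairwise non-isomorphic by Lemma~\ref{l:qi}. Let $i\neq j$ be
in $J$ and $\omega\in\Omega_i$. The stabilizer $H_\omega$ fixes a nonzero
vector in each summand of $V_i$, namely the projection of $\delta_\omega$.
It fixes none in $V_j$, because $H_\omega=G_{B\cup\{\omega\}}$ is transitive
on $\Omega_j$. So all the $W_\alpha$ are pairwise non-isomorphic as $\R
H$-modules.

Let $p$ be the vector that equals $x$ on $\Sigma$ and is constant on each
$\Omega_j$ with $j\in J$, with the same sum there as $z_m$. It is fixed by
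$H$, and $F_m\subseteq p+E$. By Lemma~\ref{l:ball}, the sets $F_m$ contain
balls in $p+E$ about $p$ whose radii tend to infinity. But $p+E$ has
positive dimension and contains integral points. For large $m$, one of
these is a point of $\Pol(G,z_m)$ that is not a vertex, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:intrans}]
A $2$-homogeneous group on $\Omega_j$ is transitive, as $|\Omega_j|\geq3$,
and it is irreducible on $V_j$. So both conditions are sufficient by
Lemma~\ref{l:suff}.

For necessity, fix $j$ and $A\subseteq\Omega\setminus\Omega_j$. Every
$0/1$-vector is a core point. By Lemma~\ref{l:lift} with $W=\R^{\Omega_j}$,
the vector $\one_A+z$ is a core point for $G$ whenever $z\in\Z^{\Omega_j}$
is one for $G_A$.

(a) If $G_A$ has an orbit $O\subsetneq\Omega_j$, take $z=m\one_O$. If $G_A$
is transitive but not $2$-homogeneous on $\Omega_j$, take the points given
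by Corollary~\ref{c:hrs}. Either way we get infinitely many translation
classes.

(b) By assumption, $V_j$ has no constituent in common with its orthogonal
complement. So the projection onto $V_j$ is given by some $f\in\Q G$, whose
coefficients have sum zero. Suppose that (S) fails for $j$ and $A$. By
Proposition~\ref{p:vol}, it suffices to find infinitely many centralizer
classes of core points. There are three cases.

If $G_A$ has an orbit $O\subsetneq\Omega_j$, then
$f(\one_A+m\one_O)=mf\one_O$ with $f\one_O\neq0$, and Lemma~\ref{l:large}
applies.

If $G_A$ is transitive but not a QI-group on $\Omega_j$, then by
Theorem~\ref{t:trans} we can make $\Vol(G_A,\one_A+z)$ arbitrarily large.
The function $\Vol(G_A,\cdot)$ is constant on the centralizer classes of
$G$.

Finally, let $G_A$, and hence $G$, be a QI-group on $\Omega_j$. Every
$G_A$-invariant subspace of $V_j$ is a sum of the irreducible summands from
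Lemma~\ref{l:qi}. As (S) fails, some $G$-irreducible summand of $V_j$
contains two different $G_A$-irreducible summands $W_\alpha$ and $W_\beta$.
An integer matrix commuting with $G$ commutes with $f$ and so preserves
$V_j$. By Lemma~\ref{l:qi}(1) for $G_A$ and for $G$, it preserves $W_\alpha$
and $W_\beta$ and scales both by the same factor. So
$\norm{v_\alpha}/\norm{v_\beta}$ is constant on the centralizer classes of
$G$. Now let $\omega\in\Omega_j$, and let $c$ run through the centralizer of
$G_A$ in $\GL(\Z^{\Omega_j})$. By Lemma~\ref{l:qi}(2), this ratio takes
infinitely many values on the core points $v=\one_A+c\delta_\omega$.
\end{proof}

\begin{example}\label{ex:two}
Both parts of the theorem fail if an orbit of length two is allowed. Let
$\F_9=\F_3[i]$ with $i^2=-1$, and let $N=\mathrm{AGL}(1,9)$ be the group of
maps $t\mapsto\alpha t+\beta$ with $\alpha\neq0$. Let
$G=\mathrm{A\Gamma L}(1,9)$ be generated by $N$ and the conjugation
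$t\mapsto\bar t$. We let $G$ act on $\Omega_1=\F_9$ and on the two cosets
$\Omega_2=G/N$.

The group $N$ is $2$-transitive on $\Omega_1$. Moreover, every subset of
$\F_9$ is stabilized by an element outside $N$. To see this, it is enough
to consider sets of at most four points in the affine plane $\F_9$, up to
the action of $N$. Collinear sets lie in $\F_3$ and are fixed by
conjugation. A line together with a point is equivalent to $\F_3\cup\{i\}$,
which is stabilized by $t\mapsto-\bar t$. There are only four directions,
so a triangle is equivalent to $\{0,1,u\}$ with $u=\pm i$, and four points
with no three collinear form a parallelogram $\{\pm1,\pm u\}$. Both are
stabilized by $t\mapsto u\bar t$. So $G_A$ is $2$-transitive on $\Omega_j$
for all $j$ and $A\subseteq\Omega\setminus\Omega_j$.

Put $z=\delta_0+\delta_1+\delta_i-\delta_{-1}\in\Z^{\Omega_1}$. An integral
point $y$ of $\Pol(G,z)$ outside $Gz$ has sum $2$ and squared norm less
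than $4$. So it is the indicator vector of a pair. We claim that
$\sum_{g\in N}\lambda_g=\frac12$ for every convex combination
$y=\sum_g\lambda_ggz$.

Applying an element of $N$, we may assume $y=\delta_0+\delta_i$. Only
elements with $(gz)_0=(gz)_i=1$ can occur. They form three cosets $Tg$ of
the stabilizer $T=\{1,\rho,\tau,\rho\tau\}$ of $\{0,i\}$, where
$\rho(t)=i-t$ and $\tau(t)=-\bar t$. For the representatives $g(t)=t$, $it$
and $(i-1)(t-1)$, the vector $gz-y$ equals
\[
 \delta_1-\delta_{-1},\qquad\delta_{-1}-\delta_{-i},\qquad
 \delta_{1-i}-\delta_{i-1}.
\]
The $T$-invariant linear form $v_{1-i}+v_{-1-i}-v_{-i}$ takes the values
$0$, $1$, $1$ on these. So only $g\in T$ can occur. For
$g=1,\tau,\rho,\rho\tau$, the vectors $gz-y$ are
$\pm(\delta_1-\delta_{-1})$ and $\pm(\delta_{i-1}-\delta_{i+1})$. Hence
$\lambda_1=\lambda_\tau$ and $\lambda_\rho=\lambda_{\rho\tau}$, which proves
the claim. The same list shows that $z$ has trivial stabilizer.

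Now let $z_m=(z;\,m+1,-m)\in\Z^\Omega$. A point of $\Pol(G,z_m)$ lying over
a vertex $gz$ equals $gz_m$. A point lying over any other integral point has
entries $\frac12,\frac12$ on $\Omega_2$. So each $z_m$ is a core point.
Since $(e_N-e_G)z_m=(m+\frac12)(0;\,1,-1)$, Lemma~\ref{l:large} shows that
these points fall into infinitely many normalizer equivalence classes.
\end{example}

\begin{example}
The extra assumption in Theorem~\ref{t:intrans}(b) is needed as well. Let
$G$ be cyclic of odd prime order $p$, with two orbits of length $p$. Then
(S) fails. For every integral $z$ that is not fixed, $V_z\cap\Q^{2p}$ is a
nonzero quotient of $\Q(e^{2\pi i/p})$, and so it is simple. By
Theorem~\ref{t:matrix}(a) and Proposition~\ref{p:vol}, there are finitely
many core points up to normalizer equivalence.
\end{example}

\begin{remark}
For the permutation groups excluded from Theorem~\ref{t:intrans}, and for
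general matrix groups, we have the volume criterion of
Proposition~\ref{p:vol} and the structure given by Theorem~\ref{t:matrix}.
We do not know a purely group-theoretic characterization of finiteness in
these cases.
\end{remark}

\end{document}
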